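\documentclass[12pt]{article}

\title{Cylindrical contact homology for dynamically convex contact forms via winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\op}{\operatorname}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Mh}{\widehat{\mathcal M}}
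\newcommand{\CZ}{\op{CZ}}
\newcommand{\ind}{\op{ind}}

\begin{document}

\setcounter{tocdepth}{2}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Hutchings and Nelson that, for a dynamically convex contact form on a closed three-manifold and a generic almost complex structure, the unperturbed count of holomorphic cylinders defines a differential with $\partial^2=0$. A count of zeros shows that a sequence of cylinders can split off a plane only if its index is at least three. This replaces the classification of low index buildings, the writhe bounds and the adjunction formula of the original proof. The argument does not need the hypothesis that contractible Reeb orbits of Conley-Zehnder index three are embedded.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

\subsection{Introduction}

The differential of cylindrical contact homology, as proposed by Eliashberg-Givental-Hofer \cite{egh}, counts index one holomorphic cylinders in the symplectization of a contact manifold. Two things can go wrong with this count. Multiply covered cylinders may fail to be regular for every almost complex structure, and a sequence of cylinders may converge to a building that contains planes. Hutchings and Nelson \cite{hn} overcame both problems for dynamically convex contact forms in dimension three, under one extra hypothesis:
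\begin{description}
\item{(*)} Every contractible Reeb orbit of Conley-Zehnder index $3$ is embedded.
\end{description}
The purpose of this paper is to give a simpler proof of their theorem, in which (*) plays no role.

Most of the work in \cite{hn} concerns compactness. Index estimates for branched covers lead there to an inductive classification of buildings of index at most two. One unwanted building survives, made of a pair of pants covering a trivial cylinder with a plane attached. It is excluded using the relative adjunction formula, bounds on the writhes of asymptotic braids, and a genericity statement for asymptotic eigenvalues. Hypothesis (*) ensures that the braid of the plane has a single strand, and \cite[Rmk.\ 3.6]{hn} proposes to remove it by means of a conjecture on writhes. A footnote in \cite[\S1]{hn2} reports that (*) can be dropped by work of Cristofaro-Gardiner, Hutchings and Zhang. We have not seen that work, and we claim no priority for the statement without (*). The recent extension to weakly convex forms by de Oliveira-Salom\~ao \cite{os} retains (*) and proceeds by reduction to \cite{hn}.

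Our starting point is to write the index of a cylinder, in terms of the rotation numbers $\theta_\pm$ of its ends, as
\[
\big(\floor{\theta_+}-\ceil{\theta_-}\big)+\big(\ceil{\theta_+}-\floor{\theta_-}\big).
\]
We show that if a plane splits off, then the first term is at least $1$ and the second is at least $2$. In the case that was hardest in \cite{hn}, we count the intersections of the cylinder with a trivial cylinder, instead of its self-intersections. This count involves only winding numbers, so the multiplicities of the orbits do not matter.

The tools are all old. The winding number estimates are those of Hofer-Wysocki-Zehnder \cite{hwz2}. Applying them along a tree of bubbles is a familiar way to study planes for dynamically convex forms; see \cite{hwz98} and \cite[\S4]{hss}. Intersections with trivial cylinders are computed in general by Siefring \cite[\S5.2]{s2}, and Momin \cite{momin} uses them to construct cylindrical contact homology in the complement of a set of Reeb orbits. Our transversality argument is a special case of automatic transversality \cite{hls,wendl}, which is applied to cylinders in \cite{momin,nelson,hn}. The final count uses asymptotic markers as in \cite{egh,bm,pardon}. What we contribute is the compactness argument, namely Lemma~\ref{lem:spine} and the proof of Proposition~\ref{prop:nobreak}.

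\subsection{Holomorphic cylinders}
\label{sec:cylinders}

Throughout, $\lambda$ is a nondegenerate contact form on a closed three-manifold $Y$, with contact structure $\xi$ and Reeb vector field $R$. Reeb orbits may be multiply covered, and $d(\gamma)$ is the covering multiplicity of $\gamma$.

A trivialization $\tau$ of $\xi$ along $\gamma$ determines a {\em rotation number\/} $\theta\in\R$, the average number of turns that the linearized Reeb flow makes per period. The Conley-Zehnder index is
\begin{equation}
\label{eqn:CZ}
\CZ_\tau(\gamma)=\mu(\theta),\qquad\mbox{where}\quad \mu(\theta)=\floor{\theta}+\ceil{\theta}.
\end{equation}
A change of trivialization shifts $\theta$ by the degree of the change, and the $m$-fold cover of $\gamma$ has rotation number $m\theta$ in the pulled back trivialization; see \cite[\S3.2]{bn}. The function $\mu$ is nondecreasing, and $\mu(\theta)\ge 3$ exactly when $\theta>1$.

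Write $r$ for the $\R$ coordinate on $\R\times Y$, and $\pi_Y$ for the projection to $Y$. Let $J$ be a {\em $\lambda$-compatible\/} almost complex structure. This means that $J$ is $\R$-invariant, takes $\partial_r$ to $R$, and restricts to a $d\lambda$-compatible complex structure on $\xi$. Let $S^1=\R/\Z$. A {\em cylinder\/} from $\alpha$ to $\beta$ is a $J$-holomorphic map $u:\R\times S^1\to\R\times Y$ with a positive end at $\alpha$ as $s\to+\infty$ and a negative end at $\beta$ as $s\to-\infty$. It is {\em trivial\/} if $\pi_Y\circ u$ has image in a Reeb orbit.

Trivialize $u^*\xi$, and let $\theta_+$ and $\theta_-$ be the resulting rotation numbers of $\alpha$ and $\beta$. The Fredholm index of $u$ is $\mu(\theta_+)-\mu(\theta_-)$. Thus
\begin{equation}
\label{eqn:AB}
\ind(u)=A+B,\qquad A=\floor{\theta_+}-\ceil{\theta_-},\qquad B=\ceil{\theta_+}-\floor{\theta_-}\ge\theta_+-\theta_-.
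\end{equation}
We write $\M_k(\alpha,\beta)$ for the space of index $k$ cylinders from $\alpha$ to $\beta$, modulo translations and rotations of the domain. The group $\R$ acts on it by translating the target.

\subsection{Cylindrical contact homology}

We use the conventions of \cite{hn}. The even covers of negative hyperbolic orbits are called {\em bad\/}, and all other Reeb orbits {\em good\/}. Let $CC^\Q(Y,\lambda,J)$ be the rational vector space with the good orbits as basis. For a good orbit $\alpha$, put
\begin{equation}
\label{eqn:delta}
\delta\alpha=\sum_{\beta\ {\rm good}}\;\sum_{u\in\M_1(\alpha,\beta)/\R}\frac{\epsilon(u)}{d(u)}\,\beta,
\qquad\qquad \kappa\alpha=d(\alpha)\alpha.
\end{equation}
In this formula $d(u)$ is the degree of $u$ over its underlying somewhere injective curve, and the sign $\epsilon(u)$ comes from coherent orientations, as recalled in \S\ref{sec:gluing}. We say that $\delta$ is {\em well defined\/} if, for each $\alpha$, the cylinders in \eqref{eqn:delta} are finite in number and {\em regular\/}, i.e.\ have surjective linearized Cauchy-Riemann operator. The candidate differential is $\partial=\delta\kappa$.

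\subsection{The main result}

\begin{definition}
The form $\lambda$ is {\em dynamically convex\/} if it has no contractible Reeb orbit, or if $c_1(\xi)$ vanishes on $\pi_2(Y)$ and $\CZ_\tau(\gamma)\ge 3$ whenever $\gamma$ bounds a disk over which $\tau$ extends.
\end{definition}

We call $J$ {\em generic\/} if all somewhere injective finite energy $J$-holomorphic curves, other than trivial cylinders, are regular. By Dragnev \cite{dragnev}, see also \cite[Lecture 8]{lectures}, such $J$ form a residual subset of the $\lambda$-compatible almost complex structures. We impose no other condition on $J$.

\begin{theorem}
\label{thm:main}
Let $Y$ be a closed three-manifold, $\lambda$ a nondegenerate dynamically convex contact form on $Y$, and $J$ a generic $\lambda$-compatible almost complex structure. Then $\delta$ is well defined and $\delta\kappa\delta=0$. In particular $(CC^\Q(Y,\lambda,J),\partial)$ is a chain complex.
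\end{theorem}

\begin{remark}[\bf on the statement]
With (*) added, this is \cite[Thm.\ 1.3]{hn}. We do not prove the writhe conjecture \cite[Conj.\ 3.7]{hn}, and we do not discuss invariance of the homology.
\end{remark}

\begin{remark}[\bf on what is quoted]
Besides Dragnev's theorem, we quote the factorization of curves through somewhere injective ones, the asymptotic winding bounds, positivity of intersections, SFT compactness, the normal operator of an immersed curve, and oriented gluing of regular cylinders. Each is stated where it is needed, and none involves dynamical convexity. All of them are also used in \cite{hn}. The one addition is the zero count \eqref{eqn:Z}.
\end{remark}

In \S\ref{sec:winding} we prove three estimates for a single curve. In \S\ref{sec:breaking} we combine them to control limits of cylinders. In \S\ref{sec:proof} we check regularity and count boundary points.

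\section{Winding number calculations}
\label{sec:winding}

From now on $J$ is generic. Dynamical convexity is not used in this section.

\subsection{Asymptotic winding numbers}
\label{sec:background}

By a {\em curve\/} we mean a nonconstant finite energy $J$-holomorphic map $v$ from a punctured sphere to $\R\times Y$, with exactly one positive end and $l\ge 0$ negative ends. We call $v$ {\em vertical\/} if it is a cover, possibly branched, of a trivial cylinder.

Rotation numbers and winding numbers are always measured in a trivialization of $v^*\xi$ over the whole domain, compactified by a circle at each end. If the rotation numbers are $\theta_+$ at the positive end and $\theta_1,\ldots,\theta_l$ at the negative ends, then
\begin{equation}
\label{eqn:ind}
\ind(v)=l-1+\mu(\theta_+)-\sum_{j=1}^l\mu(\theta_j).
\end{equation}
The number
\[
\Theta(v)=\theta_+-\sum_{j=1}^l\theta_j
\]
is independent of the trivialization, because a map from a compact oriented surface to the circle has total degree zero on the boundary.

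Every curve $v$ is a branched cover, of some degree $d\ge1$, of a somewhere injective curve $\overline{v}$; see \cite[\S3]{nelson}. Pulling back a trivialization from $\overline{v}$, and applying Riemann-Hurwitz to the punctured domains, we get
\begin{equation}
\label{eqn:cover}
\Theta(v)=d\,\Theta(\overline{v}),\qquad\qquad -\chi(v)\ge -d\,\chi(\overline{v}).
\end{equation}
The inequality is strict if there are branch points. In particular a cylinder is an unbranched cover of a somewhere injective cylinder. If $v$ is not vertical, then $\overline{v}$ is regular and its translates form a one-parameter family, so
\begin{equation}
\label{eqn:generic}
\ind(\overline{v})\ge 1.
\end{equation}

Let $\pi_\xi:T(\R\times Y)\to\xi$ be the projection along $\partial_r$ and $R$. Given an embedded Reeb orbit $\gamma$, use an exponential map to identify a neighborhood $N$ of $\gamma$ with an open disk bundle in $\xi|_\gamma$, and identify $\xi|_N$ with the pullback of $\xi|_\gamma$. The fiber coordinate is then a section $\eta$ of $\xi|_N$ which vanishes exactly along $\gamma$. On the ends of a curve we use holomorphic coordinates $(s,t)$, with $s\to+\infty$ at the positive end and $s\to-\infty$ at the negative ends.

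\begin{fact}[Hofer-Wysocki-Zehnder {\cite{hwz1}, \cite[\S\S3--6]{hwz2}}]
\label{fact:hwz}
Let $v$ be a curve which is not vertical.
\begin{description}
\item{(a)} Far enough out on an end at a cover of $\gamma$, the sections $\pi_\xi\partial_sv$ and $\eta\circ\pi_Y\circ v$ of $v^*\xi$ have no zeros, and they have the same winding number $w$ around the circles $\{s\}\times S^1$. If $\theta$ is the rotation number of this end, then $w\le\floor{\theta}$ when the end is positive, and $w\ge\ceil{\theta}$ when it is negative.
\item{(b)} The zeros of $\pi_\xi\circ dv$ are finite in number and have positive multiplicities. In terms of the winding numbers $w_+,w_1,\ldots,w_l$ of the ends, their total multiplicity is
\begin{equation}
\label{eqn:Z}
Z(v)=w_+-\sum_{j=1}^lw_j+l-1\;\ge\;0.
\end{equation}
\end{description}
\end{fact}

\subsection{Estimates on rotation numbers}

\begin{lemma}
\label{lem:cylinder}
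A nontrivial cylinder $u$ has $\theta_+>\theta_-$ and $\ind(u)\ge Z(u)+1$.
\end{lemma}

\begin{proof}
Since $\mu$ is nondecreasing, \eqref{eqn:generic} gives $\Theta(\overline{u})>0$. By \eqref{eqn:cover}, $\theta_+-\theta_-=\Theta(u)>0$. Hence $B\ge1$ in \eqref{eqn:AB}, while $A\ge Z(u)$ by Fact~\ref{fact:hwz}.
\end{proof}

The next estimate is standard; compare \cite[\S4]{hss}.

\begin{lemma}
\label{lem:cap}
If a curve $v$ is not vertical, and each of its negative ends (if any) has rotation number greater than $1$, then $w_+\ge 1$.
\end{lemma}

\begin{proof}
Each negative end has $w_j\ge2$, so \eqref{eqn:Z} gives $w_+\ge l+1$.
\end{proof}

We now allow one negative end to have an arbitrary rotation number.

\begin{lemma}
\label{lem:spine}
Let $v$ be a curve with $p+1$ negative ends, whose rotation numbers are $\theta_-,\theta_1,\ldots,\theta_p$. Assume that $\theta_1,\ldots,\theta_p>1$. Then:
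\begin{description}
\item{(a)} If $v$ is not vertical, then $\floor{\theta_+}-\ceil{\theta_-}\ge p$. That is, the interval $[\theta_-,\theta_+]$ contains at least $p+1$ integers.
\item{(b)} In all cases $\theta_+\ge\theta_-$. If $p\ge1$, then $\theta_+>\theta_-+1$.
\end{description}
\end{lemma}

\begin{proof}
(a) Fact~\ref{fact:hwz} gives $0\le Z(v)\le\floor{\theta_+}-\ceil{\theta_-}-2p+p$.

(b) Suppose first that $\overline{v}$ is a cylinder. Then $\Theta(\overline{v})$ is zero if $\overline{v}$ is trivial, and positive otherwise by Lemma~\ref{lem:cylinder}. So $\Theta(v)\ge0$, which says that $\theta_+-\theta_-\ge\theta_1+\cdots+\theta_p$. Both claims follow.

Otherwise $\overline{v}$ has at least two negative ends. Then $v$ is not vertical and $p\ge1$, so by (a),
\[
\theta_+-\theta_-\ge\floor{\theta_+}-\ceil{\theta_-}\ge p\ge1.
\]
Suppose that equality holds throughout. Then $p=1$, and $\theta_-,\theta_+$ are consecutive integers. By \eqref{eqn:cover} we have $1=-\chi(v)\ge-d\chi(\overline{v})\ge d$, so $v$ is somewhere injective. But \eqref{eqn:ind} gives $\ind(v)=1+2-\mu(\theta_1)\le0$, contrary to \eqref{eqn:generic}.
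\end{proof}

\section{Ruling out bad breaking}
\label{sec:breaking}

This section contains the only use of dynamical convexity.

\begin{proposition}
\label{prop:nobreak}
Let $\lambda$ be dynamically convex and $J$ generic. Suppose that nontrivial cylinders $u_n\in\M_k(\alpha,\beta)/\R$ converge to a holomorphic building in which some component is not a cylinder. Then $k\ge3$.
\end{proposition}

\subsection{Limits of cylinders}
\label{sec:limits}

By SFT compactness \cite[\S7 and \S10.1]{behwz}, see also \cite[Lecture 9]{lectures}, every sequence of nontrivial cylinders $u_n$ from $\alpha$ to $\beta$ has a subsequence converging to a stable holomorphic building. The building is connected, has genus zero, and has one positive end at $\alpha$ and one negative end at $\beta$. None of its levels consists only of trivial cylinders.

Let us recall why its components are curves in the sense of \S\ref{sec:background}. By Stokes' theorem each nonconstant component has a positive end. Following positive ends upward from it, one always arrives at $\alpha$. Since the genus is zero, the graph of components, with an edge for each matched pair of ends and each node, is a tree. Therefore no component has two positive ends, and no chain of nodes joins two nonconstant components. Stability then excludes constant components, and hence all nodes.

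Compactify the domains of the components by circles at their ends, and glue matching circles. The result is a compact annulus $C$, on which the projections of the components to $Y$ define a continuous map $f:C\to Y$. We need just one feature of the convergence: there are orientation preserving homeomorphisms $\varphi_n:C\to[-\infty,\infty]\times S^1$ such that
\begin{equation}
\label{eqn:uniform}
f_n=\pi_Y\circ u_n\circ\varphi_n\longrightarrow f\qquad\mbox{uniformly on $C$.}
\end{equation}
Here $\pi_Y\circ u_n$ is extended continuously to $s=\pm\infty$.

\subsection{Proof of Proposition~\ref{prop:nobreak}}

We will show that $A\ge1$ and $B\ge2$ in the decomposition \eqref{eqn:AB} of $\ind(u_n)$.

\medskip

{\em Step 1.\/} We first fix notation. Choose a trivialization of $f^*\xi$ over $C$. It restricts to a trivialization for each component. By \eqref{eqn:uniform}, parallel transport along short geodesics turns it into a trivialization of $f_n^*\xi$ for large $n$. We use these trivializations throughout.

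Let $v_1,\ldots,v_m$ be the components on the path from $\alpha$ down to $\beta$, which we call the {\em spine\/}. Let $\rho_{i-1}$ be the rotation number at the positive end of $v_i$, and $\rho_i$ the rotation number at the negative end which leads to $\beta$. For large $n$ the ends of $u_n$ have rotation numbers $\rho_0$ and $\rho_m$, so
\[
k=A+B,\qquad A=\floor{\rho_0}-\ceil{\rho_m},\qquad B\ge\rho_0-\rho_m.
\]

A gluing circle which is not on this path bounds a disk in $C$, over which the trivialization extends. By dynamical convexity and \eqref{eqn:CZ},
\begin{equation}
\label{eqn:side}
\mbox{every gluing circle off the path has rotation number greater than $1$.}
\end{equation}
Thus Lemma~\ref{lem:spine} applies to each $v_i$. Let $p_i+1$ be the number of negative ends of $v_i$. If all $p_i$ were zero, the building would be a chain of cylinders. So we can fix $j$ with $p_j\ge1$.

\medskip

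{\em Step 2.\/} We show that $B\ge2$. By Lemma~\ref{lem:spine}(b),
\[
\rho_0\ge\rho_1\ge\cdots\ge\rho_m\qquad\mbox{and}\qquad\rho_{j-1}>\rho_j+1.
\]
Hence the integer $B$ is greater than $1$.

\medskip

{\em Step 3.\/} We show that $A\ge1$ if some $v_i$ is not vertical. We must find two integers in $[\rho_m,\rho_0]$. If $i=j$, then Lemma~\ref{lem:spine}(a) provides two in $[\rho_j,\rho_{j-1}]$. If $i\neq j$, it provides one in $[\rho_i,\rho_{i-1}]$. The open interval $(\rho_j,\rho_{j-1})$ is disjoint from this one and has length greater than $1$, so it contains another.

\medskip

{\em Step 4.\/} We show that $A\ge1$ if every $v_i$ is vertical. Let $V$ be the largest connected set of vertical components containing the spine. Adjacent components share a Reeb orbit, so all members of $V$ cover $\R\times\gamma$ for a single embedded orbit $\gamma$. Let $N$ and $\eta$ be as in \S\ref{sec:background}.

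Let $c_1,\ldots,c_q$ be the components outside $V$ whose positive ends are attached to $V$. They are not vertical and not on the spine. We have $q\ge1$, because descending from $v_j$ away from the spine leads to a component with no negative ends, which cannot be vertical. By \eqref{eqn:side} and Lemma~\ref{lem:cap}, each $c_h$ has $w_+(c_h)\ge1$.

In the positive end of $c_h$, choose a circle $\ell_h=\{s_h\}\times S^1$ so far out that $f$ maps $[s_h,\infty]\times S^1$ into $N$ and Fact~\ref{fact:hwz}(a) applies on $\ell_h$. These circles bound disjoint disks in $C$. Removing the open disks leaves a compact surface $\Sigma$ with $f(\Sigma)\subset N$. By \eqref{eqn:uniform}, for large $n$ we also have $f_n(\Sigma)\subset N$, and $\eta\circ f_n$ is nonvanishing on $\ell_h$ with winding number $w_+(c_h)$.

Fix such an $n$. The zeros of $\eta\circ f_n$ in the interior of $\Sigma$ correspond to intersections of $u_n$ with the embedded $J$-holomorphic cylinder $\R\times\gamma$, and the multiplicity of a zero is the local intersection number. Since $u_n$ is nontrivial, positivity of intersections \cite[\S2.6]{ms} says that these zeros are isolated and have positive multiplicity. By Fact~\ref{fact:hwz}(a) there are none far out on the ends of $u_n$. Their total multiplicity is the winding number of $\eta\circ f_n$ along the oriented boundary of $\Sigma$, with the two circles of $\partial C$ pushed slightly inward. Therefore
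\begin{equation}
\label{eqn:key}
0\le w_+(u_n)-w_-(u_n)-\sum_{h=1}^qw_+(c_h)\le\floor{\rho_0}-\ceil{\rho_m}-q.
\end{equation}
So $A\ge q\ge1$. Together with Steps 2 and 3, this gives $k\ge3$.
\qed

\begin{remark}
The building of \cite[Prop.\ 2.8(c)(iii)]{hn} falls under Step 4. A cylinder near it would have index two and elliptic ends, so that $A=0$ and $B=2$. By \eqref{eqn:key}, the part of that cylinder near $\R\times\gamma$ would have intersection number at most $-1$ with $\R\times\gamma$, whatever the multiplicity of the end of the plane.
\end{remark}

\begin{corollary}
\label{cor:compact}
Let $\lambda$ be dynamically convex and $J$ generic. For all Reeb orbits $\alpha$ and $\beta$, the space $\M_1(\alpha,\beta)/\R$ is compact. Every sequence in $\M_2(\alpha,\beta)/\R$ has a subsequence converging either in that space or to a building of two index one cylinders.
\end{corollary}

\begin{proof}
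Trivial cylinders have index zero, so \S\ref{sec:limits} and Proposition~\ref{prop:nobreak} show that a subsequence converges to a chain of nontrivial cylinders. Their indices add up to $1$ or $2$ respectively, and each is positive by Lemma~\ref{lem:cylinder}.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\subsection{Transversality}

We use the linear counterpart of Fact~\ref{fact:hwz}. Consider an operator
\begin{equation}
\label{eqn:D}
D=\partial_s+i\partial_t+S(s,t):L^2_1(\R\times S^1,\C)\longrightarrow L^2(\R\times S^1,\C).
\end{equation}
Here $S$ is a smooth family of real $2\times2$ matrices which converges exponentially with all derivatives, as $s\to\pm\infty$, to loops $S_\pm$ of symmetric matrices. We say that $D$ has {\em type\/} $(\theta_+,\theta_-)$ if the equations $\dot{z}=iS_\pm(t)z$ have no nonzero $1$-periodic solutions and have rotation numbers $\theta_\pm$. Such an operator is Fredholm.

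\begin{fact}[{\cite[\S3]{hwz2}, \cite[\S2]{wendl}}]
\label{fact:linear}
If $D$ has type $(\theta_+,\theta_-)$, then a nonzero element of its kernel has finitely many zeros, all of positive multiplicity. Its winding number is at most $\floor{\theta_+}$ for $s\gg0$ and at least $\ceil{\theta_-}$ for $s\ll0$. In particular, $D$ is injective if $\theta_+<\theta_-$.
\end{fact}

\begin{lemma}
\label{lem:regular}
For generic $J$, every cylinder $u$ of index $1$ or $2$ is regular.
\end{lemma}

\begin{proof}
If $d(u)=1$, this is part of the definition of generic. Suppose that $d(u)\ge2$. The cover of $\overline{u}$ by $u$ is unbranched, so Lemma~\ref{lem:cylinder} gives
\[
d(u)Z(\overline{u})=Z(u)\le\ind(u)-1\le1.
\]
Hence $Z(u)=0$, and $u$ is an immersion.

An immersed curve is regular exactly when the Cauchy-Riemann operator $D$ on its normal bundle is surjective \cite[Thm.\ 3]{wendl}. On the ends, the normal bundle is identified with $u^*\xi$, and the limits of $D$ are given by the linearized Reeb flow \cite[\S3]{wendl}. Relative to a trivialization of $u^*\xi$, the normal bundle has first Chern number $-\chi(u)=0$. So its trivialization over the ends extends over the cylinder, and $D$ takes the form \eqref{eqn:D}, with type $(\theta_+,\theta_-)$ given by the rotation numbers of $u$.

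An element $\psi$ of the cokernel solves $(-\partial_s+i\partial_t+S^T)\psi=0$. Then $\psi(-s,t)$ lies in the kernel of $\partial_s+i\partial_t+S^T(-s,t)$, which has type $(\theta_-,\theta_+)$. Since $\theta_-<\theta_+$ by Lemma~\ref{lem:cylinder}, Fact~\ref{fact:linear} gives $\psi=0$.
\end{proof}

\subsection{Gluing}
\label{sec:gluing}

We count cylinders with asymptotic markers. These have no automorphisms, so we will not have to follow covering multiplicities through the index two moduli spaces.

Choose a base point on each embedded Reeb orbit. A {\em marking\/} of a cylinder $u$ from $\alpha$ to $\beta$ is a pair $t_+,t_-\in S^1$ such that $\pi_Yu(s,t_\pm)$ tends to a base point as $s\to\pm\infty$. For $k=1,2$, let $\Mh_k(\alpha,\beta)$ be the space of marked index $k$ cylinders, modulo translations and rotations of the domain and translations of the target. The groups $\Z/d(\alpha)$ and $\Z/d(\beta)$ act on it by shifting $t_+$ and $t_-$ through multiples of $1/d(\alpha)$ and $1/d(\beta)$. Each of the two actions is free, because $t_+-t_-$ is a well-defined function on $\Mh_k(\alpha,\beta)$.

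We claim that
\begin{equation}
\label{eqn:fiber}
\mbox{each $u\in\M_k(\alpha,\beta)/\R$ has exactly $d(\alpha)d(\beta)/d(u)$ preimages in $\Mh_k(\alpha,\beta)$.}
\end{equation}
Indeed, suppose that $u(s+a,t+b)$ is the translate of $u(s,t)$ by $c\in\R$. The form $u^*d\lambda$ is nonnegative, nonzero and integrable, so $a=0$. Averaging $r\circ u$ over a circle then gives $c=0$. Thus the symmetries of $u$ are its $d(u)$ deck rotations. They act freely on the $d(\alpha)d(\beta)$ markings, which proves \eqref{eqn:fiber}.

The following are the standard orientation and gluing theorems for regular cylinders, valid in any dimension. For the orientations see \cite[Thms.\ 1 and 3]{bm}. For gluing with markers see \cite[\S\S1.2, 2 and 5]{pardon}, of which we use only the local structure of regular moduli spaces; compare \cite[\S\S5 and 7]{ht2}.

\begin{fact}
\label{fact:gluing}
Suppose that all cylinders of index $1$ and $2$ are regular, and fix coherent orientations. Let $\alpha$ and $\beta$ be Reeb orbits, good or bad.
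\begin{description}
\item{(a)} For $k=1,2$, the space $\Mh_k(\alpha,\beta)$ is an oriented manifold of dimension $k-1$. In particular each $u\in\Mh_1(\alpha,\beta)$ has a sign $\epsilon(u)$.
\item{(b)} Shifting the marker at an orbit $\gamma$ by $1/d(\gamma)$ preserves orientations if $\gamma$ is good, and reverses them if $\gamma$ is bad.
\item{(c)} The marked buildings from $\alpha$ to $\beta$ made of two index one cylinders, including the identification of their middle circles, form the set
\begin{equation}
\label{eqn:boundary}
\coprod_\gamma\Big(\Mh_1(\alpha,\gamma)\times\Mh_1(\gamma,\beta)\Big)\Big/\big(\Z/d(\gamma)\big),
\end{equation}
where the group shifts both markers at $\gamma$. The union of this set with $\Mh_2(\alpha,\beta)$, in the SFT topology, is a topological $1$-manifold with boundary \eqref{eqn:boundary}. The boundary point $[u_+,u_-]$ has sign $\epsilon(u_+)\epsilon(u_-)$, up to an overall sign depending only on $\alpha$ and $\beta$.
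\end{description}
\end{fact}

By (b), the sign of a cylinder between good orbits is independent of the marking. This is the sign in \eqref{eqn:delta}. Note that (c) is a local statement, and says nothing about compactness.

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:regular}, Fact~\ref{fact:gluing} applies. Each $\M_1(\alpha,\beta)/\R$ is discrete by regularity and compact by Corollary~\ref{cor:compact}, so it is finite. By Stokes' theorem it is empty unless $\beta$ has smaller period than $\alpha$, and by nondegeneracy there are only finitely many such $\beta$. So $\delta$ is well defined.

For any two Reeb orbits, let $n(\alpha,\beta)$ be the sum of the signs of the points of $\Mh_1(\alpha,\beta)$. If either orbit is bad, then shifting its marker is a sign-reversing bijection, so $n(\alpha,\beta)=0$. If both are good, then \eqref{eqn:fiber} gives
\[
n(\alpha,\beta)=d(\alpha)d(\beta)\langle\delta\alpha,\beta\rangle.
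\]

Now let $\alpha$ and $\beta$ be good. By Corollary~\ref{cor:compact}, the oriented $1$-manifold in Fact~\ref{fact:gluing}(c) is compact, so the signed count of its boundary vanishes. Since the actions in \eqref{eqn:boundary} are free, this reads
\[
\begin{split}
0=\sum_\gamma\frac{n(\alpha,\gamma)\,n(\gamma,\beta)}{d(\gamma)}
&=d(\alpha)d(\beta)\sum_{\gamma\ {\rm good}}\langle\delta\alpha,\gamma\rangle\,d(\gamma)\,\langle\delta\gamma,\beta\rangle\\
&=d(\alpha)d(\beta)\,\langle\delta\kappa\delta\alpha,\beta\rangle.
\end{split}
\]
Hence $\delta\kappa\delta=0$, and $\partial^2=(\delta\kappa\delta)\kappa=0$.
\qed

\end{document}
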